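\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcounter{stmt}[section]
\renewcommand{\thestmt}{\arabic{section}.\arabic{stmt}}
\newenvironment{statement}[1]%
{\par\medskip\refstepcounter{stmt}\textbf{\thestmt\ #1.}\ \itshape}%
{\par\medskip}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\st}{\,:\,}

\begin{document}

\begin{center}
{\Large\bf Bounds for the Sign-Imbalance of a Poset}\\[.2in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}\label{sec:intro}
Throughout this paper $P$ is a finite poset with $n$ elements, and subsets of $P$ carry the induced order. We write a \emph{linear extension} of $P$ as a word $\pi=t_1t_2\cdots t_n$ that contains each element once, with $s$ to the left of $t$ whenever $s<t$. Let $\cl_P$ be the set of these words and $e(P)$ their number. Labeling the elements by $1,\dots,n$ turns each word into a permutation. The \emph{sign-imbalance}
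$$ I(P)=\Bigl|\sum_{\pi\in\cl_P}\sgn(\pi)\Bigr| $$
is the same for all labelings, and $P$ is \emph{sign-balanced} if $I(P)=0$. By convention $e(\emptyset)=I(\emptyset)=1$.

Two more notions are needed to describe what is known. The poset $P$ is \emph{consistent} if, for each $t\in P$, the maximal chains of $\{s\st s\leq t\}$ all have lengths of one parity. Write $\nu(t)$ for the largest of these lengths and $\Gamma(P)=\sum_t\nu(t)$. Next, call $\pi\in\cl_P$ a \emph{domino tableau} if $t_{2j-1}<t_{2j}$ for $1\leq j\leq n/2$. The set of pairs $\{t_{2j-1},t_{2j}\}$ is then called a \emph{tiling} of $P$. Let $d(P)$ be the number of domino tableaux and $\tau(P)$ the number of distinct tilings.

The subject goes back to Ruskey's work on generating linear extensions (see \cite{ruskey}). Stanley \cite[Cor.~2.2, 2.4, 4.2]{stanley} proved that $I(P)=0$ under each of the following hypotheses on a nonempty poset $P$.
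\begin{enumerate}
\item[(i)] All maximal chains have length congruent to $n$ modulo 2.
\item[(ii)] $P$ is consistent, and $\binom n2-\Gamma(P)$ is odd.
\item[(iii)] $\tau(P)=0$.
\end{enumerate}
These criteria leave open how large $I(P)$ can be when a parity is wrong or a tiling exists. Our object is to answer this question in terms of $e(P)$.

A \emph{bicoloring} of $P$ is a partition into two sets $X,Y$ such that every cover relation has one end in each. Posets whose maximal chains all have the same parity are consistent, and consistent posets are bicolored by the parity of $\nu$. Thus our first result applies to the posets in (i) and (ii) with the conditions involving $n$ removed.

\begin{statement}{Theorem}\label{thm:bi}
If $X,Y$ is a bicoloring of $P$, then
$$ I(P)\leq\min\{e(X),e(Y)\}\leq\sqrt{e(P)}. $$
\end{statement}

This comes from an exact formula for $I(P)$ (Theorem~\ref{thm:tree}), which also contains (i) and (ii). The bound is attained by chains, and its exponent is best possible. Indeed, the disjoint union of a 2-element chain and a $2k$-element chain has one tiling and $k+1$ domino tableaux, all of the same sign. By (\ref{eq:dom}) below,
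\begin{equation}\label{eq:sharp}
 I(P)=k+1,\qquad e(P)=(k+1)(2k+1),\qquad I(P)>\sqrt{e(P)/2}.
\end{equation}
Our second result has no hypothesis on $P$.

\begin{statement}{Theorem}\label{thm:all}
Every finite poset satisfies
\begin{enumerate}
\item[\rm(a)] $I(P)\leq e(P)^{3/4}$,
\item[\rm(b)] $I(P)\leq\sqrt{\tau(P)\,e(P)}\leq 2^{n/2}\sqrt{e(P)}$.
\end{enumerate}
\end{statement}

By (a), the proportion of even linear extensions of any poset is within $\frac12e(P)^{-1/4}$ of $\frac12$. Part (b) contains (iii). It also gives the exponent $\frac12+o(1)$ for posets whose longest chain has $o(n)$ elements. We expect that $I(P)\leq\sqrt{e(P)}$ for all $P$ (Conjecture~\ref{conj}), but we have not proved this.

The closest earlier work is the following. Bergman \cite[Thm.~4]{bergman} generalized (i) by showing that the imbalance of a bicolored poset can be computed from the linear extensions in which the colors alternate. White \cite{white} evaluated $I(P)$ for a product of two chains. Soukup \cite{soukup} writes $I(P)$ in general as a signed sum over tilings, and Stachowiak \cite{stach2} showed that it is \#P-hard to compute. For the poset of cells of a partition of even size $n$, an inequality of Fomin and Lulov \cite{f-l} on rim hook tableaux gives $I(P)=O(n^{1/4}\sqrt{e(P)})$. We know of no earlier bound $I(P)\leq e(P)^c$ with $c<1$ that holds for all posets, or even for all graded posets.

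Section~\ref{sec:anti} recalls the one inequality for $e(P)$ that we need. Theorem~\ref{thm:bi} is proved in Section~\ref{sec:bi}. In Section~\ref{sec:two} we obtain the same bound for unions of two chains, and in Section~\ref{sec:dom} we use it to prove Theorem~\ref{thm:all}. Section~\ref{sec:maj} gives consequences for the major index.

\section{Antichains.}\label{sec:anti}
The next lemma is due to Edelman, Hibi and Stanley \cite{e-h-s} and Stachowiak \cite{stach1}; see also \cite[\S3.3]{c-p}. We include the short inductive argument.

\begin{statement}{Lemma}\label{lem:anti}
If $A$ is an antichain of $P$, then $\sum_{t\in A}e(P-t)\leq e(P)$.
\end{statement}

\textbf{Proof.} We use induction on $n$, the case $n\leq1$ being clear. For $n\geq2$ the left-hand side is the sum of $e(P-t-u)$ over all $t\in A$ and all minimal elements $u$ of $P-t$. Here either $u$ is minimal in $P$, or else $t$ is minimal in $P$ and is the only element below $u$.

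Let $s$ be a minimal element of $P$. If $s\notin A$, put $A_s=A$. If $s\in A$, obtain $A_s$ from $A$ by replacing $s$ with all the elements that lie above $s$ and above nothing else. These new elements are minimal in $P-s$, and none of them is below an element of $A$. So in both cases $A_s$ is an antichain of $P-s$. Regrouping the sum gives
$$ \sum_{t\in A}e(P-t)=\sum_s\sum_{v\in A_s}e(P-s-v)
   \leq\sum_s e(P-s)=e(P).\ \ \Box $$

The following consequence is also a case of the theorem of \cite{stach1} that $e(P)$ can only decrease when the comparability graph grows.

\begin{statement}{Corollary}\label{cor:prod}
For every partition of $P$ into two sets $X,Y$ we have $e(X)e(Y)\leq e(P)$.
\end{statement}

\textbf{Proof.} This is trivial if $X=\emptyset$. Otherwise let $A$ be the set of minimal elements of $X$. By Lemma~\ref{lem:anti} and induction on $\#X$,
$$ e(P)\geq\sum_{t\in A}e(P-t)\geq\sum_{t\in A}e(X-t)\,e(Y)=e(X)e(Y).\ \ \Box $$

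\section{Bicolored posets.}\label{sec:bi}
Let $X,Y$ be a bicoloring of $P$, with $\#X=p$ and $Y=\{y_1,\dots,y_q\}$. We will fix the order in which the elements of $X$ occur, and show that what remains of the signed sum is a determinant.

For $\sigma=x_1\cdots x_p\in\cl_X$ and $y\in Y$, set
$$ l(y)=\max\{j\st x_j<y\},\qquad r(y)=\min\{j\st x_j>y\}, $$
where an empty maximum is $0$ and an empty minimum is $p+1$. Then $l(y)<r(y)$, because $\sigma$ is a linear extension of $X$. Define the $q\times q$ matrix
$$ N_\sigma=\bigl(\delta_{j,r(y_i)}-\delta_{j,l(y_i)}\bigr)_{i,j=1}^q. $$
Let $G_\sigma$ be the multigraph on $\{0,1,\dots,q\}$ with an edge joining $l(y)$ and $r(y)$ for each $y\in Y$, where any number larger than $q$ is read as $0$. The matrix $N_\sigma$ is an oriented incidence matrix of $G_\sigma$ with the column of vertex $0$ deleted. Hence, by the familiar lemma used in proving the Matrix-Tree theorem,
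\begin{equation}\label{eq:det}
 \det N_\sigma=\begin{cases}\pm1,&\text{if $G_\sigma$ is a tree}\\
   0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{statement}{Theorem}\label{thm:tree}
If $|p-q|\geq2$, then $I(P)=0$. If $|p-q|\leq1$, then
$$ I(P)=\Bigl|\sum_{\sigma\in\cl_X}\sgn(\sigma)\det N_\sigma\Bigr|, $$
where the signs are taken with respect to any fixed labeling of $X$.
\end{statement}

\textbf{Proof.} Let $m=\lfloor n/2\rfloor$. Call a word $t_1\cdots t_n$ \emph{mixed} if each pair $\{t_{2j-1},t_{2j}\}$, $1\leq j\leq m$, meets both $X$ and $Y$. If $\pi\in\cl_P$ is not mixed, take the first pair of a single color. Its two elements are incomparable, since comparable adjacent letters of $\pi$ form a cover relation. Exchanging them defines a sign-reversing involution on the linear extensions that are not mixed. (Bergman \cite{bergman} makes a similar reduction.) If $|p-q|\geq2$ there are no mixed words, and the first assertion follows.

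Suppose $|p-q|\leq1$, so that $m=\min\{p,q\}$, and fix $\sigma=x_1\cdots x_p\in\cl_X$. A mixed word whose $X$-subword is $\sigma$ is specified by two things. The first is its $Y$-subword $y_{w(1)}\cdots y_{w(q)}$, where $w\in\mathfrak S_q$. The second is a sign $\varepsilon_j$ for each $j\leq m$: we put $\varepsilon_j=1$ if the $j$th pair reads $y_{w(j)}x_j$, and $\varepsilon_j=-1$ if it reads $x_jy_{w(j)}$. The sign of the word is
$$ c\cdot\sgn(\sigma)\,\sgn(w)\,\varepsilon_1\cdots\varepsilon_m, $$
where $c=\pm1$ depends only on the labelings.

All cover relations join $X$ to $Y$. The word is therefore a linear extension if and only if, for each $y\in Y$, the number $k$ of letters of $X$ to the left of $y$ satisfies $l(y)\leq k<r(y)$. For $y=y_{w(j)}$ with $j\leq m$, we have $k=j-1$ if $\varepsilon_j=1$ and $k=j$ if $\varepsilon_j=-1$. So for fixed $w$ we may sum over each $\varepsilon_j$ separately. Writing $\chi$ for the truth value (1 or 0) of a statement, we get the factor
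$$ \chi\bigl(l(y)<j\leq r(y)\bigr)-\chi\bigl(l(y)\leq j<r(y)\bigr)
   =\delta_{j,r(y)}-\delta_{j,l(y)}. $$
If $q=p+1$, there is also the last letter $y=y_{w(q)}$, for which $k=p$. The condition on it is $r(y)=q$. Since $l(y)<q$, it contributes $\delta_{q,r(y)}-\delta_{q,l(y)}$, a factor of the same form. Summing over $w$ now gives $c\cdot\sgn(\sigma)\det N_\sigma$, and summing over $\sigma$ gives the theorem. $\ \Box$

\medskip
\textbf{Proof of Theorem~\ref{thm:bi}.} Theorem~\ref{thm:tree} and (\ref{eq:det}) show that $I(P)\leq e(X)$. Exchanging the colors gives $I(P)\leq e(Y)$. Now apply Corollary~\ref{cor:prod}. $\ \Box$

\medskip
The cells $(i,j)$ of a skew shape are bicolored by the parity of $i+j$, so we have in particular the following.

\begin{statement}{Corollary}
If the skew shape $\lambda/\mu$ has $f^{\lambda/\mu}$ standard Young tableaux, then the numbers of even and odd tableaux differ by at most $\sqrt{f^{\lambda/\mu}}$.
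\end{statement}

For instance, take the shape $(4,2)$ and $X=\{(1,1),(1,3),(2,2)\}$, so that $e(X)=2$. If $(1,3)$ precedes $(2,2)$ in $\sigma$, then $G_\sigma$ is the tree with edges $\{1,2\},\{1,3\},\{2,0\}$. For the other order the edge $\{1,2\}$ is doubled. Hence the imbalance is 1.

\medskip
\textsc{Note.} Criteria (i) and (ii) can be read off from Theorem~\ref{thm:tree}. Suppose that $P$ is nonempty and consistent and that $I(P)\neq0$. Let $Y$ consist of the elements with $\nu(t)$ odd. No element of $Y$ is minimal, so $l(y)\geq1$ always. If $q=p+1$, then vertex $0$ is isolated in every $G_\sigma$, which is impossible. Hence $q=\lfloor n/2\rfloor$ and $\Gamma(P)\equiv q\equiv\binom n2\pmod 2$. This proves (ii). Suppose in addition that the hypothesis of (i) holds. If $n$ is even, then $p=q$ and no element of $Y$ is maximal, so vertex $0$ is again isolated. If $n$ is odd, then the dual poset is consistent with the colors exchanged, so $p=\lfloor n/2\rfloor$ as well. Both cases are contradictory, proving (i).

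\section{Unions of two chains.}\label{sec:two}
A union of two chains need not have a bicoloring. For these posets the role of (\ref{eq:det}) is played by the next lemma. It is a version of the fact that the $q$-deformed numerators and denominators of Morier-Genoud and Ovsienko \cite{m-o} take only the values $0,\pm1$ at $q=-1$. As usual, an \emph{order ideal} is a subset that is closed downwards.

\begin{statement}{Lemma}\label{lem:thin}
If $P$ has at most two order ideals of each cardinality, then $I(P)\leq1$.
\end{statement}

\textbf{Proof.} The hypothesis passes to order ideals of $P$, so we may use induction on $n$. If $P$ has a unique maximal element $t$, then $I(P)=I(P-t)\leq1$. Otherwise let $s,t$ be distinct maximal elements. The linear extensions ending in $st$ cancel those ending in $ts$. In any other linear extension, the first $n-2$ letters form an order ideal $K\neq P-\{s,t\}$. There is at most one such $K$. If there is none, then $I(P)=0$. If there is one, then $I(P)=I(K)\,I(P-K)\leq1$, since a two-element poset has imbalance 0 or 1. $\ \Box$

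\begin{statement}{Theorem}\label{thm:two}
If $P$ is the union of two chains, then $I(P)\leq\sqrt{e(P)}$.
\end{statement}

\textbf{Proof.} Partition $P$ into chains $C=\{a_1<a_2<\cdots\}$ and $C'=\{b_1<b_2<\cdots\}$. Let $X$ consist of the elements with odd subscript and $Y$ of those with even subscript. Group the linear extensions of $P$ by their $X$-subword $\sigma$. There are at most $e(X)$ nonempty groups. Each is the set of linear extensions of a poset $P_\sigma$, obtained by adding the relations of $\sigma$ to $P$ and taking the transitive closure. The sets $C$, $C'$ and $X$ are all chains of $P_\sigma$.

Suppose that $P_\sigma$ has three order ideals of the same cardinality. Their intersections with $C$ have three different sizes, so two of them, $K$ and $K'$, satisfy $\#(K\cap C)\geq\#(K'\cap C)+2$. Then $K-K'$ contains two consecutive elements of $C$, and $K'-K$ contains two consecutive elements of $C'$. Hence both sets meet $X$. But every element of $K-K'$ is incomparable with every element of $K'-K$, whereas $X$ is a chain. This contradiction shows that Lemma~\ref{lem:thin} applies to $P_\sigma$.

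Therefore $I(P)\leq\sum_\sigma I(P_\sigma)\leq e(X)$. The same argument gives $I(P)\leq e(Y)$, and Corollary~\ref{cor:prod} finishes the proof. $\ \Box$

\medskip
Any poset can be cut into unions of two chains. This gives a general bound, which is useful when few pieces are needed.

\begin{statement}{Corollary}\label{cor:cut}
Let $P$ be any finite poset. For every partition of $P$ into two sets $X,Y$ we have
$$ I(P)^2\leq e(X)\,e(Y)\,e(P). $$
\end{statement}

\textbf{Proof.} Group the linear extensions by their $X$-subword and their $Y$-subword together. The nonempty groups are the sets of linear extensions of posets $P_1,\dots,P_N$, where $N\leq e(X)e(Y)$. Each $P_i$ is the union of the two chains $X$ and $Y$, and $\sum_i e(P_i)=e(P)$. By Theorem~\ref{thm:two} and the Cauchy--Schwarz inequality,
$$ I(P)\leq\sum_{i=1}^N\sqrt{e(P_i)}\leq\sqrt{N\,e(P)}.\ \ \Box $$

\section{Domino tableaux.}\label{sec:dom}
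Let $\cd$ be the set of domino tableaux of $P$. In any other linear extension some pair $t_{2j-1},t_{2j}$ is incomparable, and exchanging the first such pair is a sign-reversing involution. This argument, which appears in \cite{ruskey}\cite{white}\cite[\S4]{stanley}, shows that
\begin{equation}\label{eq:dom}
 I(P)=\Bigl|\sum_{\pi\in\cd}\sgn(\pi)\Bigr|\leq d(P).
\end{equation}
By itself (\ref{eq:dom}) cannot give Theorem~\ref{thm:all}(a), since every linear extension may be a domino tableau (see Section~\ref{sec:maj}). We will show, however, that when $d(P)$ is large, one of the domino tableaux supplies a good partition for Corollary~\ref{cor:cut}.

If $n$ is odd, then adjoining a greatest element to $P$ changes none of the numbers $e(P)$, $I(P)$, $d(P)$, $\tau(P)$. It is therefore enough to treat even $n$. For $\pi=t_1\cdots t_n\in\cd$, let
$$ B_\pi=\{t_1,t_3,\dots,t_{n-1}\},\qquad T_\pi=\{t_2,t_4,\dots,t_n\} $$
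be the sets of bottoms and tops of its dominos.

\begin{statement}{Lemma}\label{lem:dom}
If $n=2m$, then
$$ \sum_{\pi\in\cd}e(B_\pi)\leq e(P)\qquad\text{and}\qquad
   \sum_{\pi\in\cd}e(T_\pi)\leq e(P). $$
\end{statement}

\textbf{Proof.} Assume $\cd\neq\emptyset$. Let $\cd_j$ be the set of distinct words of length $2j$ that occur as initial segments of domino tableaux, and put
$$ S_j=\sum_{t_1\cdots t_{2j}\in\cd_j}e\bigl(P-\{t_2,t_4,\dots,t_{2j}\}\bigr). $$
Then $S_0=e(P)$ and $S_m=\sum_\pi e(B_\pi)$. We claim that $S_{j+1}\leq S_j$ for $0\leq j<m$.

Fix $t_1\cdots t_{2j}\in\cd_j$, and let $K$ be its set of letters. If $t_1\cdots t_{2j}\,s\,t\in\cd_{j+1}$, then $s$ is the only element of $P-K$ below $t$. Thus $t$ determines $s$. Moreover, the possible elements $t$ form an antichain: if $t<t'$, then $t'$ has the two elements $s,t$ of $P-K$ below it. Apply Lemma~\ref{lem:anti} to this antichain in the poset $P-\{t_2,t_4,\dots,t_{2j}\}$, and sum over $\cd_j$. This proves the claim, and hence the first inequality.

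Reversing the words in $\cd$ gives the domino tableaux of the dual poset, with tops and bottoms exchanged. So the second inequality is the first one for the dual. $\ \Box$

\begin{statement}{Proposition}\label{prop:dom}
Every finite poset satisfies
\begin{enumerate}
\item[\rm(a)] $I(P)\,d(P)\leq e(P)^{3/2}$,
\item[\rm(b)] $d(P)^2\leq\tau(P)\,e(P)$,
\item[\rm(c)] $\tau(P)\leq\binom{n}{\lceil n/2\rceil}$.
\end{enumerate}
\end{statement}

\textbf{Proof.} We may assume $d(P)>0$, and in (a) and (b) that $n$ is even.

(a) By Lemma~\ref{lem:dom}, some $\pi\in\cd$ has $e(B_\pi)+e(T_\pi)\leq 2e(P)/d(P)$. For this $\pi$ we have $e(B_\pi)e(T_\pi)\leq e(P)^2/d(P)^2$. Corollary~\ref{cor:cut}, with $X=B_\pi$ and $Y=T_\pi$, now gives $I(P)^2\leq e(P)^3/d(P)^2$.

(b) Let $d_M$ be the number of domino tableaux with tiling $M$. These tableaux share one set of bottoms, and they induce distinct linear extensions of it. Hence $d_M\leq e(B_\pi)$ for each of them, and
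$$ \sum_M d_M^2\leq\sum_{\pi\in\cd}e(B_\pi)\leq e(P). $$
Since $d(P)=\sum_Md_M$ is a sum of $\tau(P)$ terms, the Cauchy--Schwarz inequality gives (b).

(c) First let $n$ be even. We show that the set of bottoms determines the tiling. Suppose that $\pi=t_1\cdots t_n$ and $\pi'$ are domino tableaux with $B_\pi=B_{\pi'}$. In $\pi'$ the element $t_{2j}$ is paired with a smaller element of $B_\pi$, which must be one of $t_1,t_3,\dots,t_{2j-1}$. By induction on $j$ it is $t_{2j-1}$, so the two tilings agree. This gives (c) for even $n$. For odd $n$, adjoin a greatest element. It is never a bottom, so the bottoms form a subset of $P$ of size $\lceil n/2\rceil$. $\ \Box$

\medskip
\textbf{Proof of Theorem~\ref{thm:all}.} By (\ref{eq:dom}) and Proposition~\ref{prop:dom}(a),
$$ I(P)^2\leq I(P)\,d(P)\leq e(P)^{3/2}, $$
which is (a). Part (b) follows from (\ref{eq:dom}) and Proposition~\ref{prop:dom}(b,c). $\ \Box$

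\begin{statement}{Corollary}
Along any sequence of posets with $n\to\infty$ whose longest chains have $o(n)$ elements, we have $I(P)\leq e(P)^{1/2+o(1)}$.
\end{statement}

\textbf{Proof.} Suppose a longest chain has $h$ elements, and let $n_i$ be the number of elements with $\nu(t)=i$, for $0\leq i<h$. Every word along which $\nu$ weakly increases is a linear extension. Hence
$$ e(P)\geq\prod_i n_i!\geq\frac{n!}{h^n}\geq\Bigl(\frac{n}{3h}\Bigr)^n. $$
Thus $2^n=e(P)^{o(1)}$, and Theorem~\ref{thm:all}(b) applies. $\ \Box$

\medskip
By (\ref{eq:sharp}) and Theorem~\ref{thm:all}(a), the least $c$ such that $I(P)\leq e(P)^c$ for all $P$ lies between $\frac12$ and $\frac34$. We believe that it is $\frac12$.

\begin{statement}{Conjecture}\label{conj}
\upshape Every finite poset satisfies $I(P)^2\leq e(P)$.
\end{statement}

Theorems~\ref{thm:bi}, \ref{thm:two} and \ref{thm:all}(b) prove this for bicolored posets, for unions of two chains, and for posets with at most one tiling.

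\section{The major index.}\label{sec:maj}
Let $\omega:P\to\{1,\dots,n\}$ be a labeling. For $\pi=t_1\cdots t_n\in\cl_P$, let $\mathrm{maj}(\pi)$ be the sum of those $i$ with $\omega(t_i)>\omega(t_{i+1})$, and set $W_{P,\omega}(q)=\sum_\pi q^{\mathrm{maj}(\pi)}$. Stanley \cite[Thm.~5.1]{stanley} proved that $W_{P,\omega}(-1)=d(P)$ when $\omega$ is order-preserving, and that $W_{P,\omega}(-1)=0$ for every $\omega$ when $\tau(P)=0$. The second statement has the following quantitative form.

\begin{statement}{Corollary}\label{cor:maj}
For every finite poset $P$ and every labeling $\omega$,
$$ W_{P,\omega}(-1)^2\leq\tau(P)\,e(P)\leq2^n e(P). $$
\end{statement}

\textbf{Proof.} As in \cite{stanley}, consider the involution used for (\ref{eq:dom}). It creates or destroys the descent at $2j-1$, and any other descent that it affects is even. So it changes the parity of maj, and $|W_{P,\omega}(-1)|\leq d(P)$. Now use Proposition~\ref{prop:dom}(b,c). $\ \Box$

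\medskip
Here an exponential factor is unavoidable. Let $P$ consist of $k\geq1$ copies of the Boolean algebra of rank two, each placed entirely above the previous one, and let $\omega$ be order-preserving. Then $n=4k$, every linear extension is a domino tableau, and
$$ W_{P,\omega}(-1)=\tau(P)=e(P)=2^k. $$
The first inequality of Corollary~\ref{cor:maj} is thus an equality. Since this poset is bicolored and is a union of two chains, Theorems~\ref{thm:bi}, \ref{thm:all}(a) and \ref{thm:two} all become false if the sign is replaced by the parity of the major index.

\end{document}
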